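# Heroes in oriented graphs whose out-neighbourhoods are tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner, and independently Aboulker, Aubian and Charbit, proved that an oriented graph is 2-dicolourable if every out-neighbourhood is a transitive tournament. Steiner asked whether excluding any hero bounds the dichromatic number of oriented graphs in which every out-neighbourhood is a tournament. We determine exactly which heroes do so. They are the transitive tournaments and the tournaments $TT_a\Rightarrow\Delta(1,k,\ell)\Rightarrow TT_b$. In particular, the answer is positive in Steiner's smallest open case, the strong tournament on four vertices, and negative in general.

## 1. Introduction

All digraphs are finite and have no loops or digons. The dichromatic number $\vec\chi(D)$ is the least number of acyclic sets partitioning $V(D)$, and $\vec\chi(X)$ means $\vec\chi(D[X])$. "$H$-free" refers to induced subdigraphs. Adjacency, cliques and connectedness refer to the underlying graph.

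We write $X\Rightarrow Y$ if $x\to y$ for all $x\in X$ and $y\in Y$, and use the same notation for the digraph built from disjoint copies of $X$ and $Y$ in this way. Similarly, $\Delta(X,Y,Z)$ is defined by $X\Rightarrow Y\Rightarrow Z\Rightarrow X$. An integer $k$ in this notation stands for the transitive tournament $TT_k$. The directed triangle is $C_3=\Delta(1,1,1)$. The out-star with two leaves is $S_2^+$, so a digraph is $S_2^+$-free exactly when every out-neighbourhood is a clique.

A set $\mathcal F$ is *heroic* if $\mathcal F$-free digraphs have bounded dichromatic number. A tournament $H$ is a *hero* if $H$-free tournaments have bounded dichromatic number.

### Previous results

Aboulker, Charbit and Naserasr [4] conjectured that $\{F,H\}$ is heroic for every oriented star forest $F$ and every hero $H$. This holds when $H$ is transitive [9], when $F$ has no arcs [11], and when $F$ is the directed path on three vertices [2]. It fails when $F$ is an arc plus an isolated vertex [2]. It also fails, already for $H=C_3$, when $F$ is a star with at least three leaves (Aubian and Kuffner [5], improving [8]).

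Up to reversal, the only star left open is $S_2^+$. Steiner [13] and Aboulker, Aubian and Charbit [1] proved that $\{S_2^+,K_1\Rightarrow C_3\}$-free digraphs are 2-dicolourable. Steiner also showed that sinks can be added to the excluded hero. To my knowledge, the only non-transitive $H$ for which $\{S_2^+,H\}$ was known to be heroic were
$$TT_a\Rightarrow C_3\Rightarrow TT_b\qquad(a\le 1),$$
and no hero was known to fail. Steiner asked whether all heroes work, and singled out $\Delta(1,1,2)$ as the smallest open case.

### New results

**Theorem 1.** *The set $\{S_2^+,H\}$ is heroic if and only if $H$ is a transitive tournament or*
$$H=TT_a\Rightarrow\Delta(1,k,\ell)\Rightarrow TT_b\qquad\text{for some } a,b\ge0,\ k,\ell\ge1 .$$

Put $\Delta_k=\Delta(1,k,k)$ and $H_k=TT_k\Rightarrow\Delta_k$. Let $\mathcal D_k$ be the class of $\{S_2^+,H_k\}$-free digraphs. Theorem 1 follows from the next two results.

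**Theorem 2.** *For every $k$, the class $\mathcal D_k$ has bounded dichromatic number.*

**Theorem 3.** *There are $\{S_2^+,\ C_3\Rightarrow C_3,\ \Delta(1,1,C_3)\}$-free digraphs of arbitrarily large dichromatic number in which every clique is the union of two transitive tournaments.*

The theorem of [1, 13] concerns $\mathcal D_1$. By Theorem 2, its hypothesis that out-neighbourhoods are transitive tournaments can be relaxed to $\Delta_k$-free tournaments, at the cost of a larger constant. By Theorem 3, it cannot be relaxed to 2-dicolourable tournaments. Our constants are large, and we do not settle Steiner's conjecture that the optimal one for $\Delta(1,1,2)$ is 3.

The proofs of Theorems 1–3 use two earlier theorems.

* **Berger et al. [6].** The heroes are exactly the tournaments generated from $K_1$ by the operations $H\Rightarrow H'$, $\Delta(1,k,H)$ and $\Delta(1,H,k)$.
* **Steiner [13, Theorem 4].** If $H$ is a hero and $\{S_2^+,H\}$ is heroic, then so is $\{S_2^+,H\Rightarrow K_1\}$.

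*Proof of Theorem 1 from Theorems 2 and 3.* Every listed tournament is contained in some $H_k\Rightarrow TT_b$. So sufficiency follows from Theorem 2 and Steiner's theorem.

Conversely, let $\{S_2^+,H\}$ be heroic. Tournaments are $S_2^+$-free, so $H$ is a hero. By Theorem 3, $H$ contains neither $C_3\Rightarrow C_3$ nor $\Delta(1,1,C_3)$. Hence it has at most one non-trivial strong component. By [6], such a component is $\Delta(1,k,H')$ or $\Delta(1,H',k)$, and $H'$ must be transitive. ∎

**Corollary 4.** *For an oriented forest $F$, the set $\{F,H\}$ is heroic for every hero $H$ if and only if $F$ has no arcs or is a directed path on at most three vertices.*

*Proof.* Sufficiency is in [2, 11]. For necessity, [2] shows that $F$ has no induced arc plus isolated vertex, so it is arcless or a star. By Theorem 3, it contains neither $S_2^+$ nor its reverse. ∎

Section 2 proves Theorem 3. Theorem 2 takes three steps. Section 3 reduces it to digraphs with a tree-decomposition along cliques. Section 4 colours these digraphs when the separating cliques are $\Delta_k$-free. Section 5 removes that assumption.

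In a rooted tree, $a\le b$ means that $a$ is an ancestor of $b$ or equals $b$.

## 2. The construction

Let $G$ be a graph on the nodes of a rooted tree such that every edge joins comparable nodes. We write edges as $ab$ with $a<b$. Call $G$ *non-crossing* if there are no edges $ab,a'b'$ with $a<a'<b<b'$.

The next lemma is Burling's construction [7], laid out on a tree in the manner of [12].

**Lemma 5.** *Non-crossing graphs have unbounded chromatic number.*

*Proof.* We construct a non-crossing graph $G_n$ and, for each leaf $\ell$, a set $S_\ell\subseteq\{s:s\le\ell\}$ such that:

1. there are no $s\in S_\ell$ and edge $ab$ with $a<s<b\le\ell$;
2. every proper colouring uses at least $n$ colours on some $S_\ell$.

For $n=1$, take a single node. Given $G_n$, attach a new copy of $G_n$ below each leaf $\ell$. Give each leaf $m$ of this copy two children $u,v$. Join $v$ to all of $S_m$, and put $S_u=S_\ell\cup S_m$ and $S_v=S_\ell\cup\{v\}$.

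Property 1 for $S_m$ shows that no crossing is created, and property 1 holds for the new sets. In a proper colouring, choose $S_\ell$ with at least $n$ colours, and then $S_m$ in the copy below $\ell$ with at least $n$ colours. If their colour sets differ, $S_u$ has at least $n+1$ colours. Otherwise $S_v$ does. ∎

We now add arcs to the line digraph of $G$. Shift graphs are used in a related way in [2, 8].

*Proof of Theorem 3.* Let $G$ be non-crossing, and fix a linear extension $\prec$ of the tree order. For an edge $ab$, put
$$T(ab)=\{x: a\le x\text{ and not } b<x\}.$$
Define $D$ on the vertex set $E(G)$, making two edges adjacent when their sets $T$ intersect. Adjacent edges have comparable first ends. For adjacent $ab,cd$ with $a\le c$, orient as follows:

* if $c=b$, then $ab\to cd$;
* if $a<c\ne b$, then $cd\to ab$;
* if $a=c$, then $ab\to cd$ exactly when $b\prec d$.

*Out-neighbourhoods.* We claim that $ab\to cd$ implies $b\in T(cd)$. This is clear if $c=b$ or $c=a$. Otherwise $c<a$, $a\in T(cd)$ and $a\neq d$. Then $d<b$ would give a crossing $c<a<d<b$, so the claim holds. Thus the out-neighbours of $ab$ are pairwise adjacent.

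*Cliques.* Let $Q$ be a clique. Let $x$ be the deepest first end of a member of $Q$, and let $W$ consist of the members with first end $x$. No member $ab$ has $b<x$, since it is adjacent to or belongs to $W$. So the first orientation rule is never used within $W$ or within $Q\setminus W$, and both sets are transitive. Moreover, $ab\in Q\setminus W$ satisfies $ab\Rightarrow W$ if $b=x$, and $W\Rightarrow ab$ otherwise. Hence every directed triangle in $Q$ has exactly one vertex in $W$.

Suppose $Q$ contains triangles $T_1\Rightarrow T_2$. Some vertex of $T_2\setminus W$ dominates all of $W$, including a vertex of $T_1$, which is impossible. In a copy of $\Delta(1,1,C_3)$, each vertex of the $C_3$ forms a directed triangle with the two single vertices. So all or none of the $C_3$ lies in $W$, which is also impossible.

*Dichromatic number.* Let $E\subseteq E(G)$ be acyclic in $D$. Let $E'$ consist of the edges $ab\in E$ for which some edge $bd$ belongs to $E$. In $E\setminus E'$ no node is both a first and a second end, so these edges form a bipartite graph.

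If $ab,ab'\in E'$, then $b$ and $b'$ are comparable. Otherwise, taking $b'\prec b$ and $bd\in E$, we get a directed triangle $ab'\to ab\to bd\to ab'$.

It follows that each $a'b\in E'$ is the longest edge of $E'$ with first end $a'$, or the longest with second end $b$. Otherwise there would be edges $ab,a'b'$ with $a<a'<b<b'$. So the graph with edge set $E'$ has an orientation with out-degrees at most 2, and is 5-colourable.

Thus every acyclic set of $D$ is the edge set of a 10-colourable graph. Hence $\chi(G)\le10^{\vec\chi(D)}$, and Lemma 5 completes the proof. ∎

## 3. Decomposing along cliques

From now on, $D$ is $S_2^+$-free. For $X\subseteq V(D)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Let $Z(X)$ consist of those with an out-neighbour in $X$, and put $Y(X)=N(X)\setminus Z(X)$. A *root* of $X$ is a vertex reachable in $D[X]$ from every vertex of $X$.

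The following facts are standard; versions of (b) appear in [1, 13].

**Lemma 6.**

(a) *Every induced path is oriented towards one of its vertices.*

(b) *Suppose $z$ lies outside a directed path and has no out-neighbour on it. If the first vertex of the path dominates $z$, then all its vertices do.*

(c) *Every connected set $X$ has a root, and every root dominates $Y(X)$. In particular, $Y(X)$ is a clique.*

*Proof.* For (a), no vertex has two out-neighbours on an induced path. For (b), if $v_i\to z$ and $v_i\to v_{i+1}$, then $v_{i+1}$ is adjacent to $z$, so $v_{i+1}\to z$. By (a), any two vertices of a connected set $X$ reach a common vertex in $D[X]$, so a root exists. Now (b) gives (c). ∎

A *decomposition* of $D$ is a rooted tree with sets $P_\tau,B_\tau\subseteq V(D)$ for each node $\tau$, satisfying the following conditions.

* The *parts* $P_\tau$, which may be empty, partition $V(D)$. We write $b(v)$ for the node with $v\in P_{b(v)}$.
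* Each *boundary* $B_\tau$ is a clique. The boundary of the root is empty, and $B_\sigma\subseteq B_\tau\cup P_\tau$ whenever $\sigma$ is a child of $\tau$.
* If $u,v$ are adjacent and $b(u)\ne b(v)$, then $u\in B_{b(v)}$ or $v\in B_{b(u)}$.

Its *width* is $\max_\tau\vec\chi(P_\tau)$. Put $C_\tau=\bigcup_{\sigma\ge\tau}P_\sigma$. We use two immediate consequences of the definition freely. If $v\in B_\sigma$, then $b(v)<\sigma$ and $v\in B_\rho$ for all $b(v)<\rho\le\sigma$. Also, $N(C_\tau)\subseteq B_\tau$.

**Proposition 7.** *If every clique of $D$ has dichromatic number at most $t$, then $V(D)$ can be split into two sets, each inducing a digraph with a decomposition of width at most $3t$.*

Call a non-empty connected set $C$ *good* if $Z(C)$ is a clique.

**Lemma 8.** *Every good set $C$ contains a non-empty union $T$ of two cliques such that all components of $C\setminus T$ are good.*

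*Proof.* Put $Z=Z(C)$. If each vertex of $Z$ is adjacent to all of $C$, take a single vertex for $T$. Otherwise, choose a maximal non-empty connected $A\subseteq C$ for which $Z_0=Z\setminus N(A)$ is non-empty. Then $A\ne C$, so $T=N(A)\cap C$ is non-empty. By maximality, each vertex of $T$ is adjacent to all of $Z_0$.

Fix $z\in Z_0$. Every vertex of $Z(A)\subseteq Z\cup T$ is adjacent to $z$. It cannot dominate $z$, because $z$ has no neighbour in $A$. So $Z(A)\subseteq N^+(z)$ is a clique. Thus the component $A$ of $C\setminus T$ is good, and $T$ is covered by the cliques $Z(A)$ and $Y(A)$.

For any other component $A'$, no vertex has out-neighbours in both $A$ and $A'$. Hence
$$Z(A')\subseteq Z_0\cup\big(Y(A)\cap(Z\cup T)\big),$$
which is a clique. ∎

**Lemma 9.** *Every good set $C$ contains a set $E$ with the following properties. It meets each strong component of $D[C]$ in a clique. Every component $C'$ of $C\setminus E$ is good, and $N(C')\cap N(C)$ is a clique.*

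*Proof.* Put $Z=Z(C)$. For a vertex or strong component $K$ of $D[C]$, let $R(K)$ be the set of vertices reachable from it in $D[C]$.

Call $p\in C$ an *entry* if there is a directed path $\Pi$ from a vertex of $Z$ to $p$, otherwise contained in $C$, such that no vertex of $\Pi-p$ has an in-neighbour in $R(p)$. Note that $\Pi-p$ is then disjoint from $R(p)$. Let $E$ be the set of entries. We use the following observation.

> (∗) Suppose a directed walk starts at $z\in Z$, continues in $C$, and ends in a strong component $K$. If $z$ has no in-neighbour in $R(K)$, then the first vertex of the walk in $K$ is an entry.

Indeed, the earlier vertices in $C$ reach $K$ and lie outside $K$. So they lie outside $R(K)$ and have no in-neighbour in it.

Fix a strong component $K$ containing an entry, and let $U$ be the union of the paths $\Pi-p$ over its entries $p$. The set $U$ is connected because $Z$ is a clique. Also $E\cap K\subseteq Y(U)$, so $E\cap K$ is a clique.

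Let $C'$ be a component of $C\setminus E$, and suppose $z,y\in N(C')\cap N(C)$ are non-adjacent. As $Z$ and $Y(C)$ are cliques, we may assume $z\in Z$ and $y\in Y(C)$. By Lemma 6(a), an induced path from $z$ to $y$ through $C'$ is directed towards $y$. Let $K$ be the strong component of $D[C]$ containing its last interior vertex. Lemma 6(b) gives $R(K)\Rightarrow y$, so $z$ has no in-neighbour in $R(K)$. By (∗), $C'$ contains an entry, a contradiction.

It remains to show that $Z(C')\subseteq Z\cup E$ is a clique. Let $r$ be a root of $C'$, and now let $K$ be its strong component in $D[C]$. Take $p\in Z(C')\cap E$, with a witnessing path $\Pi$ starting at $z_0$. Then $R(K)\subseteq R(p)$.

Suppose a vertex $x$ of $\Pi$ has an out-neighbour in $C'$. Follow $\Pi$ to $x$, and then go through $C'$ to $r$. By (∗), the first vertex of this walk in $K$ is an entry. It lies neither in $C'$ nor in $\Pi-p$, so $x=p$ and $p\in K$.

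Taking $x=p$ shows that $Z(C')\cap E\subseteq K$, so this set is a clique. The argument also shows that $\Pi-p$ avoids $C'\cup Z(C')$. It avoids $Y(C')\subseteq N^+(r)$ as well, since $r\in R(p)$. Thus $\Pi-p$ has no neighbour in $C'$.

Finally, let $z\in Z(C')\cap Z$. Since $z$ has an out-neighbour in $C'$, it is not on $\Pi$ and has no out-neighbour in $\Pi-p$. Hence $z_0\to z$. By Lemma 6(b), the predecessor of $p$ on $\Pi$ dominates $z$, so $z$ is adjacent to $p$. ∎

*Proof of Proposition 7.* Given a good set $C$, remove the set $E$ of Lemma 9, and then remove the set $T$ of Lemma 8 from each remaining component. The set $P_C$ of all removed vertices is non-empty and has $\vec\chi(P_C)\le3t$. Call the components $C'$ of $C\setminus P_C$ the children of $C$. They are good, and each $N(C')\setminus P_C=N(C')\cap N(C)$ is a clique.

Iterate, starting with the components of $D$. For $j\in\{0,1\}$, let $V_j$ be the union of the sets $P_C$ in generations congruent to $j$ modulo 2. To decompose $D[V_j]$, use the sets $C$ in these generations as nodes, with grandparents as parents and an empty root added. The part of $C$ is $P_C$, and its boundary is $N(C)\cap V_j$. This boundary avoids the preceding generation, so it is a clique. ∎

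## 4. Decompositions with $\Delta_k$-free boundaries

**Proposition 10.** *There is a function $f$ with the following property. If $D\in\mathcal D_k$ has a decomposition of width at most $c$ in which every boundary is $\Delta_k$-free, then $\vec\chi(D)\le f(k,c)$.*

From now on, "bounded" means bounded in terms of $k$ and $c$. Put $q=2^k$ and $d=q4^q$.

### 4.1 Tournaments

Every tournament on $2^m$ vertices contains $TT_m$. So a $\Delta_k$-free tournament has no configuration $x\Rightarrow A\Rightarrow A'\Rightarrow x$ with $|A|,|A'|\ge q$. Also, a tournament whose in-degrees are all less than $d$ has fewer than $2d$ vertices, and likewise for out-degrees.

An *apex* of an arc $u\to v$ is a vertex $a$ with $v\to a\to u$. An arc of a tournament $B$ is *thick in $B$* if it has at least $2q$ apexes in $B$. It is *heavy in $B$* if it has at least $4q$.

Part (c) below is a variant of the triangle-degree bound in [3].

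**Lemma 11.** *In a $\Delta_k$-free tournament:*

(a) *if $u\to v$ is thick, then fewer than $d$ vertices $w$ satisfy $u\to w\to v$;*

(b) *every vertex is incident with at most $4d$ thick arcs;*

(c) *for every vertex $v$, some set of boundedly many other vertices meets all non-heavy arcs with apex $v$.*

*Proof.* (a) Fix a set $A$ of $2q$ apexes. Among $d$ such vertices $w$, some set $W$ of $q$ have the same out-neighbours in $A$. There is then a $q$-set $A'\subseteq A$ with $W\Rightarrow A'$ or $A'\Rightarrow W$. This gives $u\Rightarrow W\Rightarrow A'\Rightarrow u$ or $v\Rightarrow A'\Rightarrow W\Rightarrow v$, a contradiction.

(b) By (a), the tails of the thick arcs entering a vertex form a tournament with out-degrees less than $d$. Leaving arcs are symmetric.

(c) Put $m=4q^2+2q$, and suppose there are $2^m$ disjoint non-heavy arcs with apex $v$. Choose $m$ of them, $y_i\to z_i$, with $z_i\to z_j$ for $i<j$. If $i\le q<j$ and $z_j\to y_i$, then $z_j$ is an apex of $y_i\to z_i$. So at least $q$ of the $z_j$ are dominated by all of $y_1,\dots,y_q$. Together with $v$, these give a $\Delta_k$, a contradiction. Hence the ends of a maximal matching of such arcs form the required set. ∎

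### 4.2 A sparse set of arcs

Fix a decomposition as in Proposition 10. Since $\{v\}\cup N^+(v)$ is a clique, the nodes $b(u)$ of its members form a chain. Let $p(v)$ be the deepest of them.

Call $v$ *active at $\tau$* if $b(v)<\tau\le p(v)$. The active vertices form the set $Z_\tau=Z(C_\tau)\subseteq B_\tau$. Put $Y_\tau=B_\tau\setminus Z_\tau$. If $p(v)\ne b(v)$, call $v$ *long*, and let $e(v)$ be the child of $b(v)$ towards $p(v)$.

Because out-neighbourhoods and boundaries are cliques, we have:

**(A)** If $v\in Z_\tau$, then $N^+(v)\setminus C_\tau\subseteq B_\tau$.

**(B)** If $\sigma$ is a child of $\tau$ and $u\in B_\tau\setminus B_\sigma$, then $u\Rightarrow B_\tau\cap Z_\sigma$.

Call an arc *essential* if it is heavy in $B_\tau$ for some node $\tau$ at which at least one of its ends is active.

**Lemma 12.** *Every set $S\subseteq V(D)$ spans $O_k(|S|)$ essential arcs.*

*Proof.* Consider the subtree formed by the paths from the root to the nodes $p(s)$, $s\in S$. Mark its root, its branching nodes, and all $b(s)$ and $p(s)$ for $s\in S$. Its non-root nodes split into at most $3|S|$ *segments*. A segment is a path $\sigma_1<\dots<\sigma_m$ whose only marked node is $\sigma_m$, such that the parent of $\sigma_1$ is marked. Along a segment, $Z_{\sigma_i}\cap S$ is constant and $B_{\sigma_i}\cap S$ can only shrink.

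An essential arc $u\to v$ in $S$ has *type I* if it is heavy in some $B_\tau$ with $v\in Z_\tau$. Otherwise it has *type II*.

**Type I.** Let $\tau$ be the deepest node with $v\in Z_\tau$ and $u\in B_\tau$. By (A), the apexes stay in the boundary while $v$ is active, so the arc is heavy in $B_\tau$. By Lemma 11(b), at most $4d|S|$ arcs have $\tau=p(v)$. For each remaining arc, call the child $\sigma$ of $\tau$ towards $p(v)$ its *exit*. Then $u\notin B_\sigma$.

Fix a segment. Divide the arcs exiting in it into two groups: those with exit $\sigma_1$, and the others. If $u\to v$ has exit $\sigma$ with parent $\tau$, then all heads of arcs in its group lie in $B_\tau\cap Z_\sigma$. By (B) and Lemma 11(a), fewer than $d$ of these heads dominate $v$. So each group has fewer than $2d$ distinct heads. By Lemma 11(b), the first group has at most $8d^2$ arcs.

Fix a head $v$ in the second group. At most $4d$ of its arcs are thick in $B_{\sigma_1}$. Let $U$ be the set of tails of its other arcs in this group. If $U\neq\emptyset$, choose among these arcs one with the earliest exit $\sigma_i$. It is heavy in $B_{\sigma_{i-1}}$ and not thick in $B_{\sigma_1}$. So it has a set $A$ of $2q$ apexes in $B_{\sigma_{i-1}}\cap C_{\sigma_1}$.

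We have $U\subseteq B_{\sigma_{i-1}}$. No vertex of $U$ is active at its exit, so none is active at $\sigma_1$. Hence $v\Rightarrow A\Rightarrow U\Rightarrow v$ inside $B_{\sigma_{i-1}}$, which forces $|U|<q$. Thus boundedly many arcs exit in each segment.

**Type II.** Let $u\to v$ be heavy in $B_{\rho_0}$, with $u\in Z_{\rho_0}$ and $v\in Y_{\rho_0}$. Let $\tau$ be the deepest common ancestor of $\rho_0$ and $p(v)$. Then $b(v)\le\tau<\rho_0$. Every apex $a\in B_{\rho_0}$ is an out-neighbour of $v$, so $b(a)\le\tau$. Consequently, the arc is heavy in $B_\rho$ whenever $\tau<\rho\le\rho_0$ and $b(u)<\rho$.

If $b(u)\ge\tau$, the arc is therefore heavy in $B_{e(u)}$. There are at most $4d|S|$ such arcs.

Otherwise $u\in B_\tau$. Let $\rho$ be the child of $\tau$ towards $\rho_0$. By (A), all out-neighbours of $u$ in $B_\tau$ lie in $B_\rho$. Lemma 11(a) in $B_\rho$ gives
$$|\{w\in B_\tau:u\to w\to v\}|<d. \tag{1}$$
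So each pair $(v,\tau)$ arises from fewer than $2d$ tails $u$, and it remains to count these pairs.

At most $2|S|$ pairs have $\tau\in\{b(v),p(v)\}$. For any other pair, let $\sigma$ be the child of $\tau$ towards $p(v)$. Since $\sigma\ne\rho$, the node $\tau$ is marked and $\sigma$ starts a segment. The apexes lie in $B_\sigma$ by (A). As the arc is not of type I, we have $u\notin B_\sigma$. By (B) and (1), $v$ has in-degree less than $d$ in the tournament $B_\tau\cap Z_\sigma$. So each segment accounts for fewer than $2d$ pairs. ∎

### 4.3 Proof of Proposition 10

If $u$ is not long and $u\to v$, then $b(v)\le b(u)$. So a directed cycle with no long vertex lies in a single part, and the vertices that are not long can be coloured with $c$ colours.

Form an undirected graph $F$ from the essential arcs. Also join each long vertex $v$ to the set given by Lemma 11(c) in $B_{e(v)}$. By Lemma 12, $F$ has bounded degeneracy. The long vertices can therefore be split into boundedly many sets that are independent in $F$ and meet every part in an acyclic set.

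Fix one such set $V'$. It suffices to bound $\vec\chi(V')$. By construction:

**(C)** No arc within $V'\cap B_\tau$ that has an end in $Z_\tau$ is heavy in $B_\tau$.

**(D)** If $z\to v\to y\to z$ is a triangle in $V'\cap B_{e(v)}$, then neither $z$ nor $y$ is active at $e(v)$.

For (D), the arc $y\to z$ must be heavy in $B_{e(v)}$, since otherwise $F$ joins $v$ to one of its ends. Now apply (C).

The *trace* at $\tau$ of a vertex $z\in Z_\tau\cap V'$ is the set $N^+(z)\cap Y_\tau\cap V'$.

**Claim.** *For $w\in P_\tau$, the in-neighbours of $w$ in $B_\tau\cap V'$ have fewer than $M$ distinct traces at $\tau$, where $M$ depends only on $k$.*

*Proof.* These in-neighbours are active at $\tau$. If they have sufficiently many traces, some of them form a transitive tournament $L_1\Rightarrow L_2\Rightarrow L_3$ with pairwise distinct traces, where $|L_1|=|L_3|=4q^2+k$ and $|L_2|=2^q$. Since the traces in $L_2$ are distinct, there is a set $Y\subseteq Y_\tau\cap V'$ of $q$ vertices, each having an in-neighbour and an out-neighbour in $L_2$.

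Take $y\in Y$ and $z,z'\in L_2$ with $z\to y\to z'$. Every out-neighbour of $y$ in $L_1$ is an apex of $z\to y$. Every in-neighbour of $y$ in $L_3$ is an apex of $y\to z'$. By (C), there are fewer than $4q$ of each kind. So there are $k$-sets $L_1'\subseteq L_1$ and $L_3'\subseteq L_3$ with $L_1'\Rightarrow Y\Rightarrow L_3'$.

Each $y\in Y$ shares an in-neighbour with $w$ and is not active at $\tau$, so $w\Rightarrow Y$. Now $w\Rightarrow Y\Rightarrow L_3'\Rightarrow w$, and $L_1'$ dominates all these vertices. This gives a copy of $H_k$, a contradiction. ∎

**The colouring.** We colour $V'$ with $M$ colours from the root downwards, maintaining the invariant that *vertices with the same trace at a node have the same colour*. Colouring by neighbourhood classes across the cuts of a tree is in the spirit of [10].

Suppose $B_\tau\cap V'$ is coloured and the invariant holds at $\tau$. Each vertex of $P_\tau\cap V'$ is active at exactly one child of $\tau$. For each child $\sigma$, divide $Z_\sigma\cap V'$ into classes according to the trace at $\sigma$, and treat each class $X$ as follows.

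*Case 1: $X$ meets $B_\tau$.* By (A), the trace at $\tau$ of a vertex of $X\cap B_\tau$ is its trace at $\sigma$ intersected with $Y_\tau$. So all vertices of $X\cap B_\tau$ have the same colour. Give this colour to the rest of $X$.

*Case 2: $X\subseteq P_\tau$.* Let $I$ consist of the vertices of $(V'\cap B_\tau)\setminus Z_\sigma$ with an out-neighbour in $X$. If $z,z'\in I$ and $z\to z'$, then
$$N^+(z)\cap X\subseteq N^+(z')\cap X.$$
Indeed, if $z'\in Y_\sigma$, then $z'$ is not in the common trace, so $z'\Rightarrow X$. If $z'\notin B_\sigma$, then $z'$ has no in-neighbour in $X$ by (A), while it is adjacent to every vertex of $N^+(z)\cap X$.

Since $I$ is a clique, these non-empty sets form a chain. So some $w\in X$ is dominated by all of $I$. By the Claim and the invariant, fewer than $M$ colours appear on $I$. Give all of $X$ a colour that does not appear on $I$.

This colours $P_\tau\cap V'$ and establishes the invariant at every child of $\tau$.

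**The colour classes are acyclic.** Suppose not. Choose a monochromatic directed cycle $\Gamma$ minimising
$$\sum_{v\in V(\Gamma)}\big(1+\operatorname{depth}b(v)\big).$$
Then $\Gamma$ is induced. Let $\tau$ be a deepest node whose part meets $\Gamma$. Since $P_\tau\cap V'$ is acyclic, $\Gamma$ has consecutive vertices $z\to v\to y$ with $z\in B_\tau$ and $v\in P_\tau$. Put $\sigma=e(v)$. As $\Gamma$ avoids $C_\sigma$, (A) gives $y\in B_\sigma$.

If $z$ is active at $\sigma$, then it lies in $B_\sigma$ and is adjacent to $y$. If $y$ is active at $\sigma$, then by (A) its successor on $\Gamma$ lies in $B_\sigma$ and is adjacent to $v$. In either case, $\Gamma$ is a triangle in $B_\sigma$ contradicting (D). So neither $z$ nor $y$ is active at $\sigma$.

Let $X$ be the class of $v$ at $\sigma$. In Case 2 we would have $z\in I$, so $z$ and $v$ would have different colours. Hence there is a vertex $v'\in X\cap B_\tau$, and it has the colour of $v$.

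The vertex $y$ belongs to the common trace of $v$ and $v'$, so $v'\to y$. The vertices $z$ and $v'$ are distinct members of the clique $B_\tau$. If $v'\to z$, then (A) puts $z$ in the common trace, contradicting $z\to v$. Thus $z\to v'\to y$.

Replacing $v$ by $v'$ gives a monochromatic closed directed walk. It contains a directed cycle with a smaller sum, a contradiction. This proves Proposition 10. ∎

## 5. Proof of Theorem 2

Let $D\in\mathcal D_k$, and keep $q=2^k$. Since $H_k$ is a hero, every clique of $D$ has dichromatic number at most some $t=t(k)$.

We will merge the parts of a decomposition. Suppose that for every node $\tau$ we have chosen a subtree $\Omega(\tau)$ rooted at $\tau$. Partition the tree into *regions* by taking $\Omega(\text{root})$, then $\Omega(\sigma)$ for each minimal uncovered node $\sigma$, and so on. Call the roots of these regions *tops*.

**Lemma 13.** *Let $K\ge k$ and $m\ge1$. Suppose the union of the parts in each region has dichromatic number at most $c'$. Suppose also that $B_{\tau_0}\cap B_{\tau_m}$ is $\Delta_K$-free whenever $\tau_0<\dots<\tau_m$ are consecutive tops on a branch. Then $\vec\chi(D)\le(m+1)f(K,c')$.*

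*Proof.* Contract each region to a node. Let $V_j$ be the union of the parts in regions whose depth is congruent to $j$ modulo $m+1$. These regions, with an empty root added, give a decomposition of $D[V_j]$ of width at most $c'$. The boundary of the region with top $\sigma$ is $B_\sigma\cap V_j$.

The vertices of this boundary come from regions at least $m+1$ levels higher. So, if non-empty, it lies in a set $B_{\tau_0}\cap B_{\tau_m}$ as in the statement, with $\tau_m=\sigma$. Since $\mathcal D_k\subseteq\mathcal D_K$, Proposition 10 applies. ∎

**Lemma 14.** *Suppose $D$ has a decomposition of width at most $c$ with $|B_\rho\setminus B_\sigma|<q$ for all $\rho\le\sigma$. Then $\vec\chi(D)$ is bounded.*

*Proof.* Put $K=k+q$. Call $x\in B_\tau$ a *pivot* of $\tau$ if $x\Rightarrow A_1\Rightarrow A_2\Rightarrow x$ for some transitive $K$-sets $A_1,A_2\subseteq B_\tau$. Fix such $x,A_1,A_2$, and put
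$$W_x=\bigcup\{P_\sigma:\sigma\ge\tau,\ x\in B_\sigma\}.$$
We first bound $\vec\chi(W_x)$. Let $W'$ consist of the vertices of $W_x$ that lie in a common boundary with $x$. No arc within $W_x\setminus W'$ joins different parts, so $\vec\chi(W_x\setminus W')\le c$.

By hypothesis, each $v\in W'$ is adjacent to $x$ and to at least $k$ vertices of each $A_i$. So either $v$ is an out-neighbour of a vertex of $\{x\}\cup A_1\cup A_2$, or $v$ dominates a copy of $\Delta_k$ consisting of $x$ and $k$ vertices of each $A_i$.

The vertices of the first kind are covered by $2K+1$ cliques. There are at most $4^K$ copies of $\Delta_k$ to consider. The vertices dominating a given copy induce a $TT_k$-free digraph. Its out-degrees are less than $q$, so it is $2q$-colourable. Therefore
$$\vec\chi(W_x)\le c+(2K+1)t+2q4^K.$$

Let $\Omega(\tau)$ consist of $\tau$ and all $\sigma\ge\tau$ for which $B_\sigma$ contains a pivot of $\tau$. Its parts are covered by $P_\tau$ and at most $q$ sets $W_x$. This is clear if there are fewer than $q$ pivots. Otherwise, any $q$ pivots suffice, since every boundary below $\tau$ contains one of them.

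For consecutive tops $\tau<\sigma$, the set $B_\tau\cap B_\sigma$ contains no pivot of $\tau$, so it is $\Delta_K$-free. Apply Lemma 13 with $m=1$. ∎

**Lemma 15.** *If $D$ has a decomposition of width at most $c$, then $\vec\chi(D)$ is bounded.*

*Proof.* Let $\Omega(\tau)$ consist of the nodes $\sigma\ge\tau$ such that
$$|(B_\rho\cap C_\tau)\setminus B_\sigma|<q\qquad\text{for all }\tau\le\rho\le\sigma.$$
This is a subtree rooted at $\tau$, since a vertex that leaves the boundary along a branch never returns. Its parts, with boundaries $B_\sigma\cap C_\tau$, form a decomposition to which Lemma 14 applies. So their union has bounded dichromatic number.

Put $m=2k+2$, and let $\tau_0<\dots<\tau_m$ be consecutive tops. For $1\le i\le m$, there are a node $\rho_i$ with $\tau_{i-1}\le\rho_i\le\tau_i$ and a clique of size $q$,
$$Q_i\subseteq(B_{\rho_i}\cap C_{\tau_{i-1}})\setminus B_{\tau_i}.$$
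The set $Q_i$ avoids $C_{\tau_i}\cup B_{\tau_i}$, whereas $Q_j\subseteq C_{\tau_i}$ for $j>i$. So these cliques are disjoint and there are no arcs between them.

Suppose $B_{\tau_0}\cap B_{\tau_m}$ contains a copy $J$ of $\Delta_k$. Then $J\subseteq B_{\rho_i}$ for every $i$, so each vertex of $J$ is adjacent to all of $Q_i$. Each of the $2k+1$ vertices of $J$ has out-neighbours in at most one $Q_i$. Hence $Q_i\Rightarrow J$ for some $i$, which gives a copy of $H_k$, a contradiction.

Thus Lemma 13 applies with $K=k$. ∎

By Proposition 7, every member of $\mathcal D_k$ splits into two induced subdigraphs with decompositions of width at most $3t(k)$. Lemma 15 bounds the dichromatic number of each in terms of $k$. This proves Theorem 2, and with it Theorem 1. ∎
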